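\documentclass[12pt]{iopart}
\usepackage{amssymb}
\def\al{{\it et al}}
\def\se{{\sf e}}
\def\sg{{\sf g}}
\def\cl{\triangleright}
\def\cc{\triangleleft}

\begin{document}
\title{Uncomputably large correlation length in one-dimensional driven systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A one-dimensional driven system may look phase separated although its correlation length is finite. Kafri \al\ attributed this to the suppression of small domains. Here this mechanism is made quantitative and is shown to have no computable limit. The asymptotic correlation length and the scaling form of the crossover are derived for zero-range processes. A driven lattice gas is then constructed which has finitely many states per site, local dynamics and a unique steady state, and whose domain sizes are distributed exactly as in a zero-range process. Its correlation length can be made to grow faster than any prescribed computable function of one parameter, with no phase transition. For one fixed model of this type, no algorithm can distinguish the crossover from true phase separation.
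\end{abstract}

\pacs{05.40.-a, 02.50.Ey, 64.75.+g}

\maketitle

Driven systems with local dynamics can phase separate in one dimension~\cite{Evans}, but it is often hard to tell whether a given model does. The best known example is the model of Arndt \al~\cite{AHR} (AHR), where simulations show a macroscopic dense domain over a range of the exchange rate $q<1$. The grand-canonical solution~\cite{RSS} gives instead a finite correlation length, of order $10^{70}$ at $q=0.9$. For unit hopping rate this length is traced to a small parameter of order $\exp[-\pi^2/(1-q)]$. A similar apparent transition is seen in a two-lane model~\cite{Korniss}.

Kafri \al\ proposed to settle such cases by a correspondence with the zero-range process (ZRP)~\cite{Criterion}. If the current out of a domain of size $n$ behaves as $J_n\simeq J_\infty(1+b/n)$, phase separation is predicted at high density for $b>2$ and at no density for $b<2$. In~\cite{KLMT} it was argued, from numerical solutions and simulations, that for $b<2$ a sharp crossover to a large correlation length $\xi$ results when small domains are suppressed. No formula was given for $\xi$ or for the width of the crossover. The argument also leaves open how large $\xi$ can be in a system with local dynamics, and hence whether any calculation is guaranteed to expose an apparent transition.

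Part of the first question has since been answered for product measures with a small, size-dependent tail. The scale and distribution of the large clusters were obtained for $b=0$ in~\cite{JG} and for $b<1$ in~\cite{Blank}, at fixed density above the crossover. That range excludes the AHR value $b=3/2$. On the second question, we know of no driven lattice gas with a finite $\xi$ established to grow faster than in the AHR model. Uncomputable behavior is known in other settings. These include the ergodicity of non-conserving particle systems~\cite{Toom}, the stationary decay rates of constrained random walks~\cite{Gamarnik} and the mixing of open quantum systems~\cite{Mixing}. Closest to the present work are Hamiltonians whose ground state changes at an uncomputably large size~\cite{Size,Gap1D}, or whose phase diagram is uncomputable~\cite{BCW,Chaitin}. The idea of letting a Turing machine select the phase is taken from these works.

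In this Letter we answer both questions. We first obtain $\xi$ and the shape of the crossover for every $b<2$. We then construct a driven lattice gas for which the correspondence with the ZRP is exact, and in which a computation decides up to what size domains are suppressed. Particle number is its only conserved quantity, its moves involve at most three neighboring sites, and each move has a rate between $1/7$ and $1$. There is one free parameter $p$. The main results are the following.

{\it For every computable function $\Phi$ there is such a model that never phase separates, but has $\xi\ge\Phi(\lceil1/p\rceil)$ at all densities above an absolute constant. There is also one fixed model in which phase separation at rational $p$ is undecidable, and in which the finite values of $\xi$ obey no computable bound.}

We start with the notation. On a ring with $N$ particles and $M$ vacancies, a domain is the string of particles, possibly empty, between two consecutive vacancies. The density is measured by $\phi=N/M$. In a ZRP with rates $w_n=J_n$, the sizes $n_1,\dots,n_M$ have probability proportional to $\prod_i{\cal F}_{n_i}$, where ${\cal F}_n=\prod_{k=1}^n1/w_k$~\cite{Evans}. Put $f_n=J_\infty^n{\cal F}_n$. The grand-canonical size distribution is $P(n)\propto f_ne^{-sn}$, with $s>0$ fixed by
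\begin{equation}\label{eq:phi}
\phi=\phi(s)\equiv\frac{\sum_n nf_ne^{-sn}}{\sum_n f_ne^{-sn}}\;.
\end{equation}
The function $\phi(s)$ is analytic and strictly decreasing, since its derivative is minus the variance of $P$. As in~\cite{KLMT}, the correlation length is $\xi=1/s$ and the current is $J_\infty e^{-1/\xi}$. We set $\xi=\infty$ when (\ref{eq:phi}) has no solution.

To separate small domains from large ones, choose a size $n_0$ and define
\[
A_r(s)=\sum_{n<n_0}n^rf_ne^{-sn}\;,\qquad B_r(s)=\sum_{n\ge n_0}n^rf_ne^{-sn}\;.
\]
The mean size of the small domains is $a(s)=A_1/A_0$, and
\begin{equation}\label{eq:split}
\phi(s)=a(s)+\frac{B_1-a(s)B_0}{A_0+B_0}\;,\qquad A_0\ge f_0=1\;.
\end{equation}
We write $\phi_c=a(0)$ and $\sigma^2=-a'(0)$ for their mean and variance at $s=0$.

Consider now a sequence of ZRPs with a common $b<2$, in which the decay of the weights at small $n$ leaves a tail of amplitude $\epsilon\to0$. Precisely, assume that $n_0\ge1$ can be chosen along the sequence so that
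\begin{equation}\label{eq:hyp}
\sup_{n\ge n_0}\left|\frac{n^bf_n}{\epsilon}-1\right|\to0\;,\qquad A_3(0)=O(1)\;,\qquad \epsilon n_0^{3-b}\to0\;.
\end{equation}
Let $\kappa=\epsilon\,\Gamma(2-b)/A_0(0)$, and let $\simeq$ mean that the ratio tends to one. {\it If $\phi-\phi_c$ stays between two positive constants, then}
\begin{equation}\label{eq:xi}
\xi\simeq\left[(\phi-\phi_c)/\kappa\right]^{1/(2-b)}\;.
\end{equation}
{\it If $\sigma^2$ stays away from zero and $s_*=(\kappa/\sigma^2)^{1/(3-b)}$, then for each real $x$}
\begin{equation}\label{eq:scaling}
s_*\,\xi(\phi_c+x\sigma^2s_*)\to X\;,\qquad X^{2-b}-X^{-1}=x\;,\quad X>0\;.
\end{equation}
The crossover thus has width of order $\epsilon^{1/(3-b)}$, and its shape depends only on $b$. For $b<1$, (\ref{eq:xi}) is the cluster scale found in~\cite{Blank}. An approximate crossover form for the AHR model appears in~\cite{RSS}.

To prove these relations let $n_0s\to0$. Then $B_1$ is a Riemann sum, and $B_1\simeq\epsilon\,\Gamma(2-b)s^{b-2}$. The terms with $n\ge s^{-1/2}$ contribute at most $s^{1/2}B_1$ to $B_0$, and the others contribute $O(\epsilon s^{(b-2)/2})$. Hence $B_0=o(B_1)$. The bound on $A_3$ gives $a(s)=\phi_c-\sigma^2s+O(s^2)$ and $A_0(s)=A_0(0)+O(s)$. As long as $B_1$ is bounded, (\ref{eq:split}) therefore becomes
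\begin{equation}\label{eq:eos}
\phi(s)=\phi_c-\sigma^2s+O(s^2)+\kappa s^{b-2}[1+o(1)]\;.
\end{equation}
Insert $s=y[\kappa/(\phi-\phi_c)]^{1/(2-b)}$ with fixed $y>0$. This gives $\phi(s)-\phi_c\simeq y^{b-2}(\phi-\phi_c)$. Inserting $s=s_*/y$ instead gives $\phi(s)-\phi_c=\sigma^2s_*[y^{2-b}-y^{-1}+o(1)]$. In both cases $n_0s\to0$ by (\ref{eq:hyp}). Since $\phi(s)$ is monotone, (\ref{eq:xi}) and (\ref{eq:scaling}) follow.

These formulas cover the two ZRPs studied numerically in~\cite{KLMT}. Set $J_\infty=1$. In one of them $w_n=W>1$ for $n<n_0$ and $w_n=1+b/n$ otherwise. For $n\ge n_0$ one finds $f_n=\epsilon\,\Gamma(n+1)/\Gamma(n+1+b)$, with $\epsilon=W^{1-n_0}\Gamma(n_0+b)/\Gamma(n_0)$. Thus (\ref{eq:hyp}) holds as $n_0\to\infty$, with $\phi_c\to1/(W-1)$ and $A_0(0)\to W/(W-1)$. The crossover tends to $W=1+1/\phi$, and beyond it
\begin{equation}
\xi^{2-b}\simeq\frac{[(W-1)\phi-1]\,W^{n_0}}{(W-1)^2\,\Gamma(2-b)\,n_0^b}\;.
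\end{equation}

In the other, $w_n=1+b/n+c/n^2$. Let $c\to\infty$ with $0\le b<2$. Factorizing $n^2+bn+c$ and using Stirling's formula gives
\[
\epsilon=\lim_{n\to\infty}n^bf_n=\left|\Gamma\!\left(1+b/2+i\sqrt{c-b^2/4}\right)\right|^2\simeq2\pi c^{(1+b)/2}e^{-\pi\sqrt c}\;.
\]
Take $n_0=\lceil c^2\rceil$. For $n\ge n_0$ consecutive values of $n^bf_n$ have ratio $1+O(c/n^2)$, so that $n^bf_n=\epsilon[1+O(1/c)]$. The $f_n$ decrease and satisfy $f_n\le(n!)^2c^{-n}$, whence $A_3(0)\le O(1/c)+n_0^4f_9=O(1/c)$. Therefore (\ref{eq:hyp}) holds with $\phi_c\to0$ and $A_0(0)\to1$, and
\begin{equation}
\xi^{2-b}\simeq\frac{\phi\,e^{\pi\sqrt c}}{2\pi\Gamma(2-b)\,c^{(1+b)/2}}\;.
\end{equation}
The faster than exponential growth in $c$ suggested by the curves of~\cite{KLMT} thus cannot persist at large $c$.

In a ZRP the rates are put in by hand, so $\epsilon$ may be as small as one likes. In a lattice gas the currents $J_n$ must be generated by finitely many local rules. We now show that this is no real restriction.

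Let $U$ be a Turing machine with a one-sided, initially blank tape and a coin that gives $\pm1$ with probabilities $(1\pm p)/2$, where $0<p\le1/2$. We associate with $U$ the following model on a ring. A site is vacant ($0$), or holds a free particle ($+$), or holds a bound particle. A bound particle is either a {\it cell} or a {\it head}. A cell carries a symbol from a finite alphabet and an arrow, $\cl$ or $\cc$. A head $H$ has finitely many states, each of which faces left or right. Two left-facing states are called $\se$ and $\sg$.

The {\it word} of a domain is what remains when its free particles are deleted. A word is {\it legal} if it is empty or has the form $\cl\cdots\cl H\cc\cdots\cc$, with any number of cells on each side. All words on the ring are legal exactly when every two consecutive symbols other than $+$ form one of the pairs
\begin{equation}\label{eq:pairs}
00\,,\quad 0\cl\,,\quad 0H\,,\quad {\cl}{\cl}\,,\quad {\cl}H\,,\quad H{\cc}\,,\quad H0\,,\quad {\cc}{\cc}\,,\quad {\cc}0\;.
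\end{equation}
Local checks of this kind are familiar from Hamiltonian complexity~\cite{AGIK}. The dynamics consists of four types of moves, each attempted at rate $1$.

\begin{enumerate}
\item[1.] {\it Drive.} ${+}\,Y\to Y\,{+}$ for every symbol $Y\ne+$.
\item[2.] {\it Head moves.} If the site in front of a head holds a $+$, the two change places and the head keeps its state. If it holds a vacancy, or a cell pointing at the head, the head makes one {\it step} of the program given below. At a vacancy it turns around. At a cell it may rewrite the symbol, and then it either turns around or passes the cell and reverses the cell's arrow. In a step the head may change state, and the outcome may be random.
\item[3.] {\it Binding.} $0\,{+}\,0\rightleftharpoons0\,\se\,0$ and $\sg\,{+}\rightleftharpoons{\cl}\,\se$, where the cell $\cl$ is blank.
\item[4.] {\it Repair.} If two neighboring sites hold symbols other than $+$ that do not form a pair in (\ref{eq:pairs}), the bound particles among them become free.
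\end{enumerate}

The program acts on the word alone. In a {\it round trip} the head starts at the right end, passes all cells, turns at the left vacancy, passes all cells again and turns at the right vacancy. For a word of length $m$, with $m-1$ cells, this takes $2m$ steps. The program is a cycle of four stages, which begins in state $\se$.

\begin{enumerate}
\item[(a)] The head makes round trips, and in each it marks the first unmarked cell it meets. The stage ends with the first trip that finds none. On a separate track the cells hold the tape of $U$, read from right to left, and a pointer to the scanned square. The first trip puts the pointer on the rightmost cell. The head stores the control state of $U$ and executes one step of $U$ per trip, shifting the pointer on the outward or the return leg as needed. If $U$ halts or runs out of cells, the simulation is frozen. The course of the trips depends only on the marks, whatever is written on the other track.
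\item[(b)] One round trip makes all cells blank. The head sets $\beta=7/2$ if $U$ has halted and $\beta=6$ otherwise.
\item[(c)] The head performs a test. It passes each cell it meets with probability $\tau=\beta/(1+\beta)$ and otherwise turns around. Whenever it turns at the left vacancy, the test fails with probability $\tau$. The test succeeds if the head gets back to the right vacancy without a failure. It then turns and takes the state $\sg$.
\item[(d)] After a failure the head goes straight to the right vacancy, turns and takes the state $\se$. From $\sg$ it makes one idle round trip and then takes the state $\se$.
\end{enumerate}
The states $\se$ and $\sg$ occur nowhere else in the cycle, and each is left after one step.

Let $h$ be the probability that $U$ halts. Let $t$ be a positive integer, or $\infty$, such that $U$ halts in fewer than $t$ steps with probability at most $1/5$. Below, $C$ denotes positive constants that do not depend on $U$, $p$, $t$, $M$ or $N$, and $\phi_c$ is defined with $n_0=t$. The model has the following properties.

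\begin{enumerate}
\item[(I)] {\it For $M\ge2$ the steady state is unique. Its domain sizes are distributed exactly as in the ZRP whose rates are the currents $J_n$ out of a domain, and}
\begin{equation}\label{eq:Jn}
J_n=\frac12\left(1+\frac bn+o(1/n)\right)\;,\qquad b=4-\frac52h\;.
\end{equation}
\item[(II)] {\it One has $\phi_c\le C$, and}
\begin{equation}\label{eq:jump}
\xi\le\frac{C}{\phi_c-\phi}\quad(\phi<\phi_c)\;,\qquad\xi\ge\frac{t^4(\phi-\phi_c)^2}{C}\quad(\phi>\phi_c)\;.
\end{equation}
\item[(III)] {\it If $1\le N<t$ and $\delta=1-\phi_c/\phi>0$, the largest domain exceeds $\delta N/10$ with probability at least $1-C(\delta)/N$. Here $C(\delta)$ depends only on $\delta$ and decreases with $\delta$.}
\item[(IV)] {\it If $h=1$, then $\xi$ is finite and analytic at every $\phi>0$. As $M\to\infty$ with $N/M\to\phi$, the largest domain is at most $2\xi\ln M$ with probability tending to one.}
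\end{enumerate}

To prove (I) we first follow one cycle. Let $\se_m$ and $\sg_m$ be the words made of $m-1$ blank cells followed by $\se$ and by $\sg$. A cycle started at $\se_m$ returns to $\se_m$, and stage (a) consists of $m$ round trips. Let $h_m$ be the probability that $U$ has halted by the end of this stage. Then $h_m\le1/5$ for $m<t$. Also $h_m\to h$, since every halting run is reproduced once $m$ is large enough.

In stage (c), let $\ell_k$ and $r_k$ be the mean numbers of steps made while facing left and right, with $k$ cells to the left of the head. They satisfy $\ell_{m-1}=1$ and
\[
r_k=(1-\tau)\ell_k+\tau r_{k-1}\;,\qquad\ell_k=\tau\ell_{k+1}+(1-\tau)r_k\;,
\]
for $0\le k\le m-1$ and $0\le k\le m-2$ respectively, with $r_{-1}=0$. The solution is
\[
r_k=\frac{k+1}{m+\beta}\;,\qquad\ell_k=\frac{k+1+\beta}{m+\beta}\;.
\]
The test thus succeeds with probability $r_{m-1}=m/(m+\beta)$, and it lasts on average $m+m/(m+\beta)$ steps. Stage (d) takes $2m$ steps after a success and $m$ after a failure. The probability $\mu_m$ of visiting $\sg_m$, and the mean number $T_m$ of steps in the cycle, are therefore
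\begin{equation}\label{eq:mu}
\mu_m=(1-h_m)\frac{m}{m+6}+h_m\frac{m}{m+7/2}\;,\qquad T_m=2m^2+5m+O(1)\;.
\end{equation}
The $O(1)$ term is the average of $m(1-\beta)/(m+\beta)$, so it lies between $-5$ and $0$.

For a word $u$ of length $m$, let $v(u)$ be the mean number of visits to $u$ in one cycle started at $\se_m$, the final return not being counted. As for any Markov chain, $v$ is invariant under the steps. Moreover $v(\se_m)=1$, $v(\sg_m)=\mu_m$, and the sum of $v$ over words of length $m$ is $T_m$. Give the empty word weight $1$, illegal words weight $0$, and the other words weight
\begin{equation}\label{eq:weight}
\omega(u)=\mu_1\cdots\mu_{m-1}\,v(u)\;.
\end{equation}
Let $\Omega$ assign to a configuration the product of the weights of its words. It does not depend on where the free particles are. We check that $\Omega$ is stationary under each type of move separately.

The drive does not change any word. On a ring the number of bonds ${+}\,Y$ equals the number of bonds $Y\,{+}$ with $Y\neq+$, so the inflow to a configuration equals the outflow.

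For the head moves, fix one head in a legal configuration. Exactly one move is attempted, so the outflow is $\Omega$. To find the inflow, note that after any move the site behind the head holds the particle or vacancy it has just met. If that site holds a $+$, the only predecessor is obtained by undoing the exchange, and it has the same weight. Otherwise the last move was a step. Every step that leads to the present word involves just the head and the symbol behind it, and these occupy neighboring sites. Each predecessor of the word therefore gives exactly one predecessor of the configuration. By the invariance of $v$, the inflow is again $\Omega$.

The binding moves obey detailed balance. Indeed, the only words of positive weight containing $\se$ or $\sg$ are $\se_m$ and $\sg_m$, and (\ref{eq:weight}) gives $\omega(\se_1)=1$ and $\omega(\se_{m+1})=\omega(\sg_m)$. Finally, moves 1--3 keep words legal, and repair never acts on a legal configuration. Hence $\Omega$ is stationary.

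For uniqueness, we show that the number of bound particles can always be lowered. The drive can empty the gap between any two consecutive symbols other than $+$. If some word is illegal, this makes a repair possible. If all words are legal, run the head of a nonempty word. Each complete trip of stage (a) either marks a new cell or ends the stage, and the other stages end with probability one. So the head reaches $\se$ at the right end, and one more cycle produces $\se_m$. The drive can then create the pattern ${\cl}\,\se$, or the pattern $0\,\se\,0$ if $m=1$, since for $M\ge2$ there is a third gap to receive the free particles. An unbinding move follows. Every configuration thus leads to one without bound particles, and these are all connected by the drive. There is a single closed class, and the steady state is proportional to $\Omega$.

The total weight of the words of length $m$ is $G_m=T_m\mu_1\cdots\mu_{m-1}$, with $G_0=1$. Summing over the positions of the free particles, a domain of size $n$ has weight
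\begin{equation}\label{eq:F}
{\cal F}_n=\sum_{m=0}^n{n\choose m}G_m\;,
\end{equation}
and the sizes have probability proportional to $\prod_i{\cal F}_{n_i}$. A particle leaves a domain only by the move ${+}\,0\to0\,{+}$. The current $J_n$ is therefore the probability that the last site of the domain holds a $+$, which is ${\cal F}_{n-1}/{\cal F}_n$. This is the exact correspondence with the ZRP.

To obtain (\ref{eq:Jn}), write $f_n=2^{-n}{\cal F}_n=\langle G_m\rangle_n$, where $m$ is binomial with parameters $n$ and $1/2$. Then $f_{n+1}-f_n=\frac12\langle G_{m+1}-G_m\rangle_n$. By (\ref{eq:mu}),
\[
G_{m+1}/G_m=\mu_mT_{m+1}/T_m=1-b/m+o(1/m)\;.
\]
Since $b\ge3/2$, the $G_m$ are bounded, and they decay no faster than a power. The values $|m-n/2|>n^{2/3}$ have probability at most $2\exp(-2n^{1/3})$ and can be dropped. For the remaining ones $G_m\simeq G_{\lfloor n/2\rfloor}$ uniformly. It follows that $f_{n+1}/f_n=1-b/n+o(1/n)$, which completes the proof of (I).

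We turn to the suppression of domains and to (II). From (\ref{eq:mu}),
\[
\frac{k}{k+6}\le\mu_k\le\frac{k}{k+7/2}\quad\mbox{for all }k\;,\qquad\mu_k\le\frac{k+1/2}{k+6}\quad\mbox{for }k<t\;,
\]
where the last bound uses $1-\mu_k\ge(6-5h_k/2)/(k+6)$. Multiplying these inequalities gives $G_m\ge m^{-4}/C$ for all $m\geq1$. It also gives $G_m\le Cm^{-7/2}$ for $m\le t$, and $G_m\le Ct^{-2}m^{-3/2}$ for $m>t$. In the binomial average $m\le n$, and $m<n/4$ has probability at most $e^{-n/8}$. Hence
\begin{equation}\label{eq:bounds}
\frac{(1+n)^{-4}}{C}\le f_n\le C\left[(1+n)^{-7/2}+t^{-2}(1+n)^{-3/2}\right]\;.
\end{equation}
This is the mechanism of~\cite{KLMT}: domains smaller than $t$ lose particles too quickly, and the amplitude of the tail is reduced to at most $Ct^{-2}$.

For $n<t$, (\ref{eq:bounds}) gives $f_n\le C(1+n)^{-7/2}$. Thus $A_0$, $A_1$ and $A_2$ are bounded by $C$ for all $s\ge0$, so that $\phi_c\le C$ and $\phi_c-Cs\le a(s)\le\phi_c$. For $n\ge t$ it gives $f_n\le Ct^{-2}n^{-3/2}$, so that $B_1(s)\le Ct^{-2}s^{-1/2}$. The second term of (\ref{eq:split}) lies between $0$ and $B_1$. Consequently
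\[
\phi_c-Cs\le\phi(s)\le\phi_c+Ct^{-2}s^{-1/2}\;,
\]
which is (\ref{eq:jump}).

Property (III) is a version, uniform in $U$ and $p$, of the familiar condensation for $b>2$~\cite{GSS}. We prove it by the truncation method of~\cite{Fuk}. Let $Y_1,\dots,Y_M$ be independent, with distribution proportional to $f_n$ on $n<t$, and let $S$ be their sum. For $N<t$ the domain sizes are the $Y_i$ conditioned on $S=N$. The $Y_i$ have mean $\phi_c$ and second moment at most $C$. Since $t\ge2$, (\ref{eq:bounds}) also gives $\phi_c\ge1/C$, and hence $M\le CN$.

By Markov's inequality, $Y_2+\dots+Y_M\le N$ with probability at least $\delta$. Letting $Y_1$ make up the difference and using (\ref{eq:bounds}),
\[
{\rm Prob}(S=N)\ge\delta N^{-4}/C\;.
\]
Put $K=\delta N/10$ and $\theta=\ln N/(2K)$. For $0\le y\le K$ one has $e^{\theta y}\le1+\theta y+\theta^2y^2\sqrt N$. Therefore
\begin{eqnarray*}
{\rm Prob}(S=N,\ \max_iY_i\le K)&\le&\exp\left(-\theta N+M\theta\phi_c+CM\theta^2\sqrt N\right)\\
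&\le&N^{-5}\exp\left(C\delta^{-2}N^{-1/2}\ln^2N\right)\;.
\end{eqnarray*}
The ratio of the two probabilities is at most $C(\delta)/N$, as claimed.

For (IV), note that $h=1$ gives $b=3/2$ and $f_n=n^{-3/2+o(1)}$. Then $\sum f_n$ converges and $\sum nf_n$ diverges, so $\phi(s)$ takes every positive value and $\xi$ is finite and analytic. Now draw the $Y_i$ from $P(n)$, with $s=s_M$ chosen to make their mean $N/M$, so that $s_M\to1/\xi$. Conditioned on $S=N$ they again give the domain sizes. The local limit theorem~\cite{DM}, which is uniform for $s$ in compact subsets of $(0,\infty)$, gives ${\rm Prob}(S=N)\simeq[2\pi M|\phi'(1/\xi)|]^{-1/2}$. Since the $f_n$ are bounded, the unconditioned probability that some $Y_i$ exceeds $2\xi\ln M$ is $O(M^{1-2\xi s_M})=M^{-1+o(1)}$. The conditional probability thus tends to zero.

It remains to choose $U$. By (II) and (III) there is an absolute constant $\phi_0$ such that, whenever $\phi\ge\phi_0$,
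\begin{equation}\label{eq:final}
\xi\ge t^4\;,\qquad{\rm Prob}\left(\max_in_i>N/20\right)\ge1-C/N\quad\mbox{for }N<t\;.
\end{equation}
We let the machine measure $p$. Using the bias of a coin as the input of a computation is a known device (see, for example,~\cite{Coins}). Put $d_l=1/[2(2l+1)(2l+2)]$ and fix a rational $\eta>0$. For $l=1,2,\dots$ the machine makes $\lceil2^l/(\eta d_l^2)\rceil$ new tosses and computes their average $p_l$. By Chebyshev's inequality, $|p_l-p|\ge d_l$ has probability at most $\eta2^{-l}$. So with probability at least $1-\eta$ all the estimates are accurate, in the sense that $|p_l-p|<d_l$. By the Borel--Cantelli lemma, $p_l\to p$ with probability one.

First let $\Phi$ be any computable function on the positive integers. We may take it to be positive and nondecreasing. The machine $U$ measures with $\eta=1/5$ until it finds an $l$ with $p_l>1/l+d_l$. It then waits $\Phi(l)$ steps and halts. Since $p_l\to p>0$, we have $h=1$ for every $p$. If the estimates are accurate then $l>1/p$, so we may take $t=\Phi(\lceil1/p\rceil)$.

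By (I) and (IV), this model has $b=3/2$, as the AHR model does, and it phase separates at no $p$ and no density. Yet by (\ref{eq:final}), for $\phi\ge\phi_0$ it has
\begin{equation}
\xi\ge\Phi(\lceil1/p\rceil)^4\;,
\end{equation}
and rings with $1\ll N<\Phi(\lceil1/p\rceil)$ contain a macroscopic domain with probability close to one. The crossover is correspondingly sharp. By (\ref{eq:jump}), $\xi$ rises from at most $Ct^{1/2}$ to at least $t^3/C$ between the densities $\phi_c-t^{-1/2}$ and $\phi_c+t^{-1/2}$. One may take for $\Phi$ a tower of exponentials, or the Ackermann function.

Within this construction, computable growth is the most that is possible when $h=1$ for all $p$. For rational $p$ the $f_n$ are computable and bounded, so $\phi(s)$ is computable and monotone, and the root of (\ref{eq:phi}) can be computed whenever it exists.

For the second result, list all deterministic Turing machines in order of their number of states. Let $t_i\le\infty$ be the running time of the $i$th machine on a blank tape. Define the intervals
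\[
I_i=\left[\frac1{2i+1},\frac1{2i}\right]\;,\qquad i=1,2,\dots\;.
\]
The interval $I_l$ is at distance at least $2d_l$ from all the others. Consider the procedure that measures until it finds an $l$ with $p_l$ at distance less than $d_l$ from $I_l$, and then simulates the $l$th machine step by step. If $p\in I_i$ and the estimates are accurate, it selects $l=i$.

Let $U$ interleave independent copies $k=1,2,\dots$ of this procedure, with $\eta=2^{-k}/5$, and halt as soon as one of the simulations halts. This is one fixed machine, and it defines one fixed lattice gas. With probability at least $4/5$ all the copies are accurate, so for $p\in I_i$ we may take $t=t_i$. If $t_i<\infty$, then $h\ge1-2^{-k}/5$ for every $k$, and hence $h=1$. For $p\in I_i$ and $\phi\ge\phi_0$ there are thus two possibilities.

\begin{itemize}
\item If the $i$th machine never halts, then $b\ge7/2$. By (\ref{eq:final}) the system phase separates in the thermodynamic limit.
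\item If it halts, then $b=3/2$ and there is no phase separation. The correlation length satisfies $t_i^4\le\xi<\infty$, and the system appears phase separated for $1\ll N<t_i$.
\end{itemize}

An algorithm that decided phase separation at $p=1/(2i)$, for one fixed $\phi\ge\phi_0$, would solve the halting problem. This is impossible~\cite{Turing}. Furthermore, the longest finite running time of a machine with a given number of states eventually exceeds every computable function of that number~\cite{Rado}. The largest finite $\xi$ at $p=1/2,1/4,\dots,1/(2i)$ therefore eventually exceeds every computable function of $i$. No fine tuning of $p$ is involved, since each alternative holds on a whole interval. The criterion of~\cite{Criterion} gives the right answer in both cases, and each $J_n$ can be calculated exactly at rational $p$. The obstacle is that the coefficient $b$ cannot be extracted from these currents by any algorithm.

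In summary, suppressing the tail of the domain size distribution by a factor $\epsilon$ produces a correlation length of order $\epsilon^{-1/(2-b)}$ and a crossover of width $\epsilon^{1/(3-b)}$. Local driven dynamics can make this suppression stronger than any computable bound. Consequently no general method, numerical or analytical, can always tell such a crossover from a phase transition. The models that show this have many internal states and rely on certain rates being exactly zero. The results do not decide the behavior of the two-lane model, and it remains open whether they extend to dynamics in which every local particle-conserving move has a positive rate.

\end{document}
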